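\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dU}{\dot U}
\newcommand{\dB}{\dot{\mathbf B}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\uProj}{\mathsf{Proj}}
\newcommand{\ulu}{U(\mathfrak u\times\mathfrak l\times\mathfrak u^-)}
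\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Quantum Wonderful Compactification at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganev defined the wonderful compactification of a quantum group, and described its orbits by algebras of invariants when $q$ is not a root of unity. We prove his orbit theorem over every commutative $\Z[q^{\pm1}]$-algebra, and we settle the question he raised about roots of unity. Let the order $\ell$ be odd, and prime to $3$ in type $G_2$. We show that the quantum compactification is given by a locally free sheaf of algebras on the classical one. We find the number and dimension of the simple modules over every point, including all boundary points, and we determine the Azumaya locus. No further condition on $\ell$ is needed.
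\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the quantum parameter is a root of unity, the quantized coordinate algebra of a semisimple group $G$ acquires a central copy of $\O(G)$. Its representation theory then becomes the study of a bundle of finite-dimensional algebras over $G$. In this paper we follow such a bundle to the boundary of the wonderful compactification.

The picture over the group is well established. For simply connected $G$, De Concini and Lyubashenko constructed the bundle and showed that its fibers are constant along double Bruhat cells \cite{DL}. De Concini and Procesi found the number and dimension of the simple modules when the order of the root of unity is good \cite{DP97}, and Brown and Gordon described the fibers over the Azumaya locus \cite{BGo}. More recently, Muller, Nguyen, Trampel and Yakimov studied Azumaya loci of quantum cluster algebras \cite{MNTY}. Song and Zhang constructed the bundle for quantum symmetric spaces, found the dimension of the simple modules over the open cell, and conjectured a formula over the other cells \cite{SZ}. These works concern affine varieties. In the projective setting, Tanisaki realized the quantum flag variety at a root of unity by a sheaf of algebras on $G/B$ \cite{Tan}.

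The quantum wonderful compactification was introduced by Ganev \cite{Gan}, for $q$ not a root of unity. His main theorem identifies the algebras attached to its orbits with algebras of invariants; for the case $q=1$ see \cite[Remark 2.9]{BK}. In \cite[\S1.4]{Gan} he predicts that at a root of unity the quantum compactification is governed by a sheaf of algebras, whose Azumaya locus has to do with double Bruhat cells. Integral forms and quantizations of affine embeddings have since been obtained from dual canonical bases by Bao and Song \cite{BS24,BS25}. To our knowledge, the fibers over the boundary have not been determined before.

\subsection{What is the quantum wonderful compactification?}
Let $X$ be the wonderful compactification of the adjoint group $\Gad$ \cite{DP83}. Its $G\times G$ orbits $\Orb_I$ are indexed by subsets $I$ of the set $\Pi=\{1,\dots,r\}$ of simple roots. The Peter--Weyl filtration on $\O_q(G)$ is indexed by the weight lattice $\Lambda$, and its Rees algebra $\O_q(\V)$ deforms the coordinate ring of the Vinberg semigroup $\V$. Following \cite{Gan}, we set
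\[ \QCoh_q(X)=\uProj(\O_q(\V)), \]
the category of $\Lambda$-graded modules modulo torsion modules. The orbit $\Orb_I$ corresponds to a partial associated graded algebra $\gr_I\O_q(G)$. With Lusztig's integral form, these definitions make sense for every value of $q$.

\subsection{What replaces the double Bruhat cells?}\label{subsec:introstrata}
Let $W$ be the Weyl group, $w_0$ its longest element, and $W^I$ the set of minimal coset representatives for $W/W_I$. Let $e_I$ be the base point of $\Orb_I$. Each $x\in\Orb_I$ lies in exactly one of the sets
\begin{equation}\label{eq:stratum}
S= B\dot w_0\dot p_1e_I\dot p_2\inv B\ \cap\ B^-\dot p_3e_I\dot p_4\inv\dot w_0 B^-,\qquad p_1,p_3\in W,\quad p_2,p_4\in W^I.
\end{equation}
We call $S$ the \emph{stratum} of $x$, and $\bp=(p_1,p_2,p_3,p_4)$ the \emph{position} of $x$. The strata in the open orbit are the double Bruhat cells of $\Gad$. Those in the closed orbit are products of two open Richardson varieties. Such intersections were studied by Lu and Yakimov \cite{LY} in connection with Poisson structures on $X$.

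\subsection{Main results}
The first result removes all restrictions on the parameter and the ground ring from Ganev's theorem. Here $\mathfrak l$ is the Levi subalgebra attached to $I$, and $\mathfrak u,\mathfrak u^-$ are the two nilradicals.

\begin{theorem}[Theorem \ref{thm:orbits}]
For every commutative $\Z[q^{\pm1}]$-algebra $\kk$ and every $I\subseteq\Pi$, there is an equivariant isomorphism of graded algebras
\[ \gr_I\O_\kk(G)\simeq\O_\kk(G\times G)^{\ulu}. \]
\end{theorem}

Now let $G$ be simply connected. Let $\ell>1$ be odd, and prime to $3$ if $G$ has a factor of type $G_2$. Let $\eps\in\C$ be a primitive $\ell$th root of unity. The next three theorems confirm Ganev's prediction and make it precise.

\begin{theorem}[Theorem \ref{thm:sheaf}]
There is a locally free sheaf of algebras $\cA$ on $X$, of rank $\ell^{\dim G}$, such that $\QCoh_\eps(X)$ is equivalent to the category of quasicoherent $\cA$-modules.
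\end{theorem}

To each stratum we attach an explicit $2r\times 2r$ integer matrix (Definition \ref{def:Xi}). Write $C_x$ for its cokernel, and $C_x^{\rm tor}$ for the torsion subgroup of $C_x$. Let $\pi$ be the standard Poisson structure on $X$.

\begin{theorem}[Theorem \ref{thm:simples}]
Let $x\in X$ lie in the stratum $S$. The fiber of $\cA$ at $x$ has exactly $|C_x/\ell C_x|$ simple modules. A finite subgroup of the torus permutes them transitively, and their common dimension $d(x)$ satisfies
\[ d(x)^2=\frac{\ell^{\dim S}}{|C_x/\ell C_x|}=\frac{\ell^{\,\rk\pi_x}}{|C_x^{\rm tor}/\ell C_x^{\rm tor}|}. \]
\end{theorem}

Thus the orbit-method formula $d(x)=\ell^{\frac12\rk\pi_x}$ holds exactly when $\ell$ is prime to $|C_x^{\rm tor}|$. It can fail at a good prime, as we see for $\SL_3$ and $\ell=3$ in Section \ref{sec:examples}.

For $x\in\Orb_I$ in position $\bp$, choose reduced words for the $p_j$. Let $\Sigma_x$ be the following list of coweights, with repetitions retained:
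\begin{itemize}
\item $\alpha_i^\vee$, for each letter $s_i$ of $p_1$ and of $p_2$;
\item $w_0\alpha_i^\vee$, for each letter $s_i$ of $p_3$ and of $p_4$;
\item $\omega_j^\vee+w_0\omega_j^\vee$, for each $j\notin I$, where $\omega_j^\vee$ is the fundamental coweight.
\end{itemize}

\begin{theorem}[Theorem \ref{thm:azumaya}]
The sheaf $\cA$ is Azumaya over its center at $x$ if and only if the list $\Sigma_x$ is linearly independent over $\Z/\ell$ in the coweight lattice modulo $\ell$.
\end{theorem}

In particular, the Azumaya locus reaches the boundary of $X$ if and only if $w_0\neq-1$.

\subsection{Methods and scope}
The orbit theorem follows quickly from Lusztig's cell decomposition of the canonical basis. Most of our work goes into the classification of simple modules. We push an arbitrary point into the open stratum of its orbit by root subgroups. Each step replaces the semisimple quotient of the fiber by a crossed product with $\Z/\ell$, and changes a combinatorial invariant by a reflection. Comparison with the base point $e_I$ then determines this quotient everywhere.

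Several ingredients have well-known sources. The use of extremal matrix coefficients comes from Joseph's work on primitive ideals \cite{Jos}. The homomorphisms in Section \ref{subsec:moves} are modeled on Feigin's homomorphism \cite{Ber}. The projectivity argument in Proposition \ref{prop:open} comes from the theory of module categories \cite{EO}. Proposition \ref{prop:poisson} is an instance of the rank computations in \cite{LY}.

Our hypothesis on $\ell$ is the usual one under which $\O(G)$ is central in $\O_\eps(G)$, and this is the setting of Ganev's question. For other roots of unity we prove only the orbit theorem. We do not describe the radicals of the fibers.

\subsection{Outline}
Section \ref{sec:prelim} recalls integral forms and the quantum Frobenius map. Section \ref{sec:classical} contains the classical geometry. Section \ref{sec:orbits} proves the orbit theorem. Section \ref{sec:sheaf} constructs $\cA$, and Section \ref{sec:simples} determines its simple modules and Azumaya locus. Section \ref{sec:examples} treats $\SL_2$ and $\SL_3$.

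\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic groups and quantum groups}
Let $G$ be a connected semisimple complex group, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. Except in Sections \ref{subsec:coeff} and \ref{sec:orbits}, we take $G$ to be simply connected. Write $\Lambda=X^*(T)$, $\Lambda^+$ for the dominant weights, $Q$ for the root lattice and $Q^+$ for its positive cone. Thus $\mu\le\lambda$ means $\lambda-\mu\in Q^+$. Let $\Phi^+$ be the set of positive roots, $N=|\Phi^+|$, and $\rho=\sum\omega_i$. We normalize the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ equals $1$ for the short roots of each simple factor. The Chevalley generators of $\g$ are $\mathsf e_i,\mathsf f_i$, and $|w|$ is the length of $w\in W$.

For $I\subseteq\Pi$, let $Q_I$ be the span of the $\alpha_i$ with $i\in I$. Put $\Phi_I^+=\Phi^+\cap Q_I$, and let $\Lambda^I$ be the lattice of weights orthogonal to $Q_I$. For a lattice $L$ we write $L_\ell=L/\ell L$.

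Put $\mathbf A=\Z[q^{\pm1}]$ and $q_i=q^{d_i}$. Let $\dU$ be Lusztig's modified quantum group over $\mathbf A$, with idempotents $1_\nu$ for $\nu\in\Lambda$ and canonical basis $\dB$ \cite{Lus93}. The coproduct satisfies
\begin{equation}\label{eq:coprod}
\Delta E_i^{(n)}=\sum_{k+m=n}q_i^{km}E_i^{(k)}K_i^m\ot E_i^{(m)},\qquad
\Delta F_i^{(n)}=\sum_{k+m=n}q_i^{km}F_i^{(k)}\ot F_i^{(m)}K_i^{-k}.
\end{equation}

\subsection{Matrix coefficients}\label{subsec:coeff}
Let $\kk$ be a commutative $\mathbf A$-algebra. The Hopf algebra $\O_\kk(G)$ consists of the $\mathbf A$-linear maps $\dU\to\kk$ that vanish on all but finitely many elements of $\dB$ \cite{Lus09}. It is an integrable bimodule, with $(y\cdot f)(y')=f(y'y)$ and $(f\cdot y)(y')=f(yy')$.

We say that $f$ has \emph{biweight} $(\mu,\nu)$ if $f(y)=f(1_\mu y1_\nu)$ for all $y$. Biweights add under multiplication. We order them by
\[ (\mu,\nu)\preceq(\mu',\nu')\iff \mu\ge\mu'\ \text{ and }\ \nu\le\nu'. \]
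Then $E_i$ raises biweights and $F_i$ lowers them, whichever side they act on.

The canonical basis is a disjoint union of finite cells $\dB[\mu]$, $\mu\in\Lambda^+$, with $1_\mu\in\dB[\mu]$. Let $\dU[\ge\mu]$ and $\dU[>\mu]$ be the spans of the indicated unions of cells. Let $V_\mu$ and $V'_\mu$ be the left and right Weyl modules, which are quotients of $\dU1_\mu$ and $1_\mu\dU$.

\begin{prop}[{\cite[Chapter 29 and \S31.2]{Lus93}, \cite[\S4]{Lus95}}]\label{prop:cells}\leavevmode
\begin{enumerate}
\item Both $\dU[\ge\mu]$ and $\dU[>\mu]$ are two-sided ideals, and $y\ot y'\mapsto y1_\mu y'$ induces an isomorphism $V_\mu\ot_{\mathbf A}V'_\mu\simeq\dU[\ge\mu]/\dU[>\mu]$.
\item Suppose a nonzero vector of weight $\mu$ in an integrable left module is killed by all $E_i^{(n)}$, $n\ge1$. Then $\mu$ is dominant, and the action of $\dU1_\mu$ on this vector factors through $V_\mu$. The same holds for right modules, with $F_i^{(n)}$ and $V'_\mu$.
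\end{enumerate}
\end{prop}

For $\lambda\in\Lambda$, let $\O_\kk(G)_{\le\lambda}$ be the space of functions supported on the cells $\dB[\mu]$ with $\mu\le\lambda$. Over $\mathbb Q(q)$ this is the span of the matrix coefficients of the corresponding $V_\mu$. Hence these spaces are subcoalgebras and form an algebra filtration, for every $\kk$; compare \cite{BS24}. By Proposition \ref{prop:cells}(1), if $\mu$ is maximal among the cells meeting the support of $f$, then $f(\dU1_\mu\dU)\ne0$. It follows that
\begin{equation}\label{eq:weights}
f\in\O_\kk(G)_{\le\lambda}\iff f(\dU1_\nu\dU)=0\ \text{ for all }\nu\not\le\lambda.
\end{equation}

\begin{definition}
The quantum Vinberg semigroup is the $\Lambda$-graded bialgebra
\[ \O_\kk(\V)=\bigoplus_{\lambda\in\Lambda}\O_\kk(G)_{\le\lambda}\,z^\lambda\ \subset\ \O_\kk(G)\ot\kk[\Lambda]. \]
\end{definition}

The elements $z^{\alpha_i}$ are central and grouplike. The algebra $\O_\kk(\V)$ is free over $\kk[z^{\alpha_1},\dots,z^{\alpha_r}]$, with one basis element of degree $\mu$ for each element of $\dB[\mu]$. Hence the ranks of its homogeneous components do not depend on $\kk$, and the same is true modulo any set of the $z^{\alpha_j}$. For $\lambda\in\Lambda^+$ and $u,v\in W$, the component of degree $\lambda$ and biweight $(u\lambda,v\lambda)$ has rank one. A generator is called a \emph{minor} and denoted $m^{u,v}_\lambda$.

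We need one consequence of the braiding \cite[Chapter 7]{Jan}. The quasi-$R$-matrix is
\[ \sum_s\theta_s^-\ot\theta_s^+=1\ot1-\sum_i(q_i-q_i\inv)F_i\ot E_i+\cdots, \]
where $\theta_s^-$ and $\theta_s^+$ have opposite weights and lie in the integral forms of $U^-$ and $U^+$ \cite[\S24.1]{Lus93}. For homogeneous $f,g$, it gives
\begin{equation}\label{eq:R}
\sum_s(\theta_s^-\cdot f)(\theta_s^+\cdot g)=\sum_sq^{n_s}(g\cdot\theta_s^+)(f\cdot\theta_s^-),
\end{equation}
with integers $n_s$ depending only on the weights. This relation also holds in $\O_\kk(\V)$.

\subsection{The quantum Frobenius map}
We write $\O(G)$ and $\O_\eps(G)$ for the specializations over $\C$ at $q=1$ and $q=\eps$, and put $\eps_i=\eps^{d_i}$. By our hypothesis, each $2d_i$ is invertible modulo $\ell$.

\begin{theorem}[{\cite{DL}, \cite[Chapter III.7]{BG}}]\label{thm:DL}
The dual of Lusztig's Frobenius map is an embedding of Hopf algebras $\Fr:\O(G)\to\O_\eps(G)$ with central image. The algebra $\O_\eps(G)$ is a domain, and is a finitely generated projective $\O(G)$-module.
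\end{theorem}

The map $\Fr$ multiplies biweights by $\ell$. On its image, $E_i^{(n\ell)}$ and $F_i^{(n\ell)}$ act as $\mathsf e_i^n/n!$ and $\mathsf f_i^n/n!$, and the remaining divided powers act by zero.

\section{The wonderful compactification}\label{sec:classical}

\subsection{The Vinberg semigroup}\label{subsec:vinberg}
Put $Z=\O(\V)$. We recall some standard facts \cite{DP83,Bri07,MT}. The finitely generated algebra $Z$ is the total coordinate ring of $X$, so $Z_\lambda=H^0(X,\mathcal L_\lambda)$, and $\mathcal L_\rho$ is ample. The open set $\V^\circ\subset\V$ where $Z_\rho$ does not vanish is a $T$-torsor over $X$. The $z^{\alpha_j}$ are the equations of the boundary divisors. Those with $j\notin I$ meet transversally in $\overline{\Orb_I}$, which has dimension $2N+|I|$. The units of $\V$ are the points where no $z^{\alpha_j}$ vanishes, and their two-sided action is transitive on the preimage of $\Orb_I$ in $\V^\circ$. By \cite{Kan},
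\begin{equation}\label{eq:kannan}
Z_\lambda Z_\mu=Z_{\lambda+\mu}\qquad(\lambda,\mu\in\Lambda^+).
\end{equation}

The base point $e_I$ is the image of the character $fz^\lambda\mapsto\sum_{\nu\in\lambda+Q_I}f(1_\nu)$ of $Z$. Let $P=LU_P$ and $P^-=LU_P^-$ be the opposite parabolic subgroups attached to $I$. Then $U_Pe_I=e_I=e_IU_P^-$, and $e_I$ commutes with $L$. Its stabilizer consists of the pairs in $P\times P^-$ whose Levi components agree modulo the center of $L$.

\subsection{Strata in the wonderful compactification}
The $B\times B$ orbits in $\Orb_I$ are the sets $B\dot ue_I\dot v\inv B$, where $(u,v)$ is determined up to right multiplication by the diagonal copy of $W_I$. If $v\in W^I$, this orbit has codimension $N-|u|+|v|$ in $\Orb_I$ \cite{Bri98,Spr}.

\begin{definition}
A \emph{label} of $x\in\Orb_I$ is a quadruple $\bw=(u,v,u',v')\in W^4$ such that
\[ x\in B\dot ue_I\dot v\inv B\ \cap\ B^-\dot u'e_I\dot v'^{-1}B^-. \]
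\end{definition}

Put $\bw_0=(w_0,1,1,w_0)$. If $x$ has position $\bp$, then $\bw_0\bp$ is a label of $x$. The two orbits in \eqref{eq:stratum} are transversal in $\Orb_I$, so
\begin{equation}\label{eq:dimS}
\dim S=2N+|I|-|\bp|,\qquad\text{where }|\bp|=|p_1|+|p_2|+|p_3|+|p_4|.
\end{equation}
The stratum $S_I^\circ$ with label $\bw_0$ is open in $\Orb_I$, hence irreducible. Let $w_I$ be the longest element of $W_I$. Then $e_I$ has position $(w_0,1,w_I,w_0w_I)$, so $|\bp|=2N$ at that point.

Fix $i\in\Pi$ and a point $x$ with label $\bw$. There are four types of \emph{moves} $x\mapsto x(t)$. A move is \emph{allowed} if both conditions in its row hold.
\[
\begin{array}{c|c|c|c}
\text{type }j& x(t)&\text{first condition}&\text{second condition}\\ \hline
1&\exp(t\mathsf f_i)\,x& v\Phi_I^+\subset\Phi^+& u\inv\alpha_i>0\\
2&x\,\exp(t\mathsf f_i)& u\Phi_I^+\subset-\Phi^+& v\inv\alpha_i<0\\
3&\exp(t\mathsf e_i)\,x& v'\Phi_I^+\subset-\Phi^+& u'^{-1}\alpha_i<0\\
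4&x\,\exp(t\mathsf e_i)& u'\Phi_I^+\subset\Phi^+& v'^{-1}\alpha_i>0
\end{array}
\]
Write $s_i^{(j)}\in W^4$ for the element with $s_i$ in the $j$th slot and $1$ elsewhere.

\begin{lemma}\label{lem:moves}
For an allowed move and $t\ne0$, the point $x(t)$ has label $s_i^{(j)}\bw$. The label $\bw_0\bp$ of a point in position $\bp$ is carried to $\bw_0$ by a sequence of $|\bp|$ allowed moves.
\end{lemma}

\begin{proof}
Consider type 1. The $B^-\times B^-$ orbit does not change. We have $Be_I=e_I(B\cap L)$, so the first condition gives $Be_I\dot v\inv B=e_I\dot v\inv B$. The $B\times B$ orbit of $x$ is therefore $(B\dot uB)e_I\dot v\inv B$. Now $\exp(t\mathsf f_i)\in B\dot s_iB$, and the second condition gives $B\dot s_iB\dot uB=B\dot s_i\dot uB$. For types 2, 3 and 4, the first condition lets us write the relevant orbit as
\[ B\dot ue_I(B^-\dot v\inv B),\qquad (B^-\dot u'B)e_I\dot v'^{-1}B^-,\qquad B^-\dot u'e_I(B^-\dot v'^{-1}B^-), \]
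and the same multiplication rule applies.

For the second assertion, use $|p_1|$ moves of type 1 to reach $u=w_0$, and then $|p_2|$ moves of type 2 to reach $v=1$. Next use $|p_3|$ moves of type 3 to reach $u'=1$, and $|p_4|$ moves of type 4 to reach $v'=w_0$.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $x$ have label $\bw$, and let $\lambda\in\Lambda^+$.
\begin{enumerate}
\item Assume the first condition of row 1 or row 2. Then $m_\lambda^{u,v}(x)\ne0$, and every element of $Z_\lambda$ of biweight $\succ(u\lambda,v\lambda)$ vanishes at $x$.
\item Assume the first condition of row 3 or row 4. Then $m_\lambda^{u',v'}(x)\ne0$, and every element of $Z_\lambda$ of biweight $\prec(u'\lambda,v'\lambda)$ vanishes at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1); part (2) follows by reversing the inequalities. The minor does not vanish at $\dot ue_I\dot v\inv$. Any homogeneous element of $Z_\lambda$ that does not vanish there has biweight $(u(\lambda-\beta),v(\lambda-\beta))$ with $\beta\in Q_I\cap Q^+$. If this is $\succeq(u\lambda,v\lambda)$, then $u\beta\ge0$ and $v\beta\le0$, and either hypothesis forces $\beta=0$. So the claim holds at $\dot ue_I\dot v\inv$. Translation by $B\times B$ multiplies a homogeneous element by a nonzero scalar and adds terms of higher biweight, so the claim holds at $x$.
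\end{proof}

In particular, the affine open sets $X_{u,v}=\{m_\rho^{u,v}\ne0\}$ cover $X$.

\subsection{A lattice attached to each stratum}\label{subsec:lattice}
The group $W^4$ acts slot by slot on the lattice
\[ \DD=\{\xi=(\xi_1,\xi_2,\xi_3,\xi_4)\in\Lambda^4:\ \xi_1+\xi_3\in Q,\ \xi_2+\xi_4\in Q\}. \]
It preserves the integral form
\[ (\xi|\xi')=(\xi_1,\xi_1')-(\xi_2,\xi_2')-(\xi_3,\xi_3')+(\xi_4,\xi_4'). \]
Define
\[ \chi(\xi)=(\xi_1+\xi_3,\ \xi_2+\xi_4)\in Q^2,\qquad \gamma(\xi)=(\xi_1-\xi_3,\ \xi_4-\xi_2)\in\Lambda^2. \]
The image of $(\chi,\gamma)$ contains $2(Q^2\oplus\Lambda^2)$, so this map induces a bijection $\DD_\ell\to Q_\ell^2\times\Lambda_\ell^2$. With the pairing $\langle\gamma,\chi\rangle=(\gamma_1,\chi_1)+(\gamma_2,\chi_2)$, we have
\begin{equation}\label{eq:form}
\langle\gamma(\xi),\chi(\xi')\rangle+\langle\gamma(\xi'),\chi(\xi)\rangle=2(\xi|\xi').
\end{equation}
For $I\subseteq\Pi$, put
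\[ \LL_I=\{(\lambda,\ \mu,\ \beta-\lambda,\ \beta-\mu):\ \lambda,\mu\in\Lambda,\ \lambda-\mu\in\Lambda^I,\ \beta\in Q_I\}. \]
This is a direct summand of $\DD$ of rank $2r$. It is stable under the elements $(w,w,w',w')$ with $w,w'\in W_I$. So $\bw\LL_I$ does not depend on the choice of the label $\bw$ of $x$.

\begin{definition}\label{def:Xi}
For $x\in\Orb_I$ with label $\bw$, define $\Xi_x:\LL_I\to\Lambda^2$ by $\Xi_x(\xi)=\gamma(\bw\xi)$. Explicitly,
\[ \Xi_x(\lambda,\mu,\beta)=\big((u+u')\lambda-u'\beta,\ \ v'\beta-(v+v')\mu\big). \]
Let $C_x$ be the cokernel of $\Xi_x$.
\end{definition}

Both lattices have rank $2r$. Hence the kernel of $\Xi_x$ modulo $\ell$ has $|C_x/\ell C_x|$ elements.

\subsection{Poisson structures}
Equip $\g\oplus\g$ with the difference of the invariant forms on its two factors, and let $G\times G$ act on $X$ by $(g,h)x=gxh\inv$. Write $\zeta=\zeta_++\zeta_0+\zeta_-$ for the triangular decomposition in both factors. The skew operator $\zeta\mapsto\zeta_+-\zeta_-$ defines an element of $\bigwedge^2(\g\oplus\g)$. Its image on $X$ is the Poisson structure $\pi$, which extends the standard Poisson--Lie structure on $\Gad$.

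\begin{prop}\label{prop:poisson}
If $x$ lies in the stratum $S$, then $\rk\pi_x=\dim S-\rk C_x$.
\end{prop}

\begin{proof}
Let $\h_x\subset\g\oplus\g$ be the stabilizer of $x\in\Orb_I$, and let $\mathfrak z=\Lambda^I\ot\C$ be the center of $\mathfrak l$. The description of the stabilizer of $e_I$ shows that $\h_x^\perp\subset\h_x$, and that the quotient is canonically $\mathfrak z\oplus\mathfrak z$. The cotangent space of the orbit is $\h_x^\perp$, and the kernel of $\pi_x$ in it consists of those $\zeta$ with $\zeta_+-\zeta_-\in\h_x$. Setting $Y^\pm=\zeta_\pm+\frac12\zeta_0$ identifies this kernel with the space of pairs
\[ Y^+\in\h_x\cap(\mathfrak b\oplus\mathfrak b),\qquad Y^-\in\h_x\cap(\mathfrak b^-\oplus\mathfrak b^-) \]
that have equal Cartan components and satisfy $Y^++Y^-\in\h_x^\perp$.

We describe the possible $Y^+$ by conjugating $x$ to $\dot ue_I\dot v\inv$ under $B\times B$. Their Cartan components are exactly the pairs $(u\xi_1,v\xi_2)$ with $\xi_1-\xi_2\in\mathfrak z$. The class of $Y^+$ in $\mathfrak z\oplus\mathfrak z$ is the orthogonal projection of $(\xi_1,\xi_2)$. These Cartan components form a space of dimension $2r-|I|$. So the $Y^+$ with zero Cartan component form a space whose dimension is the codimension $|p_1|+|p_2|$ of the $B\times B$ orbit. The same holds for $Y^-$, with $(u'\xi_3,v'\xi_4)$ and $|p_3|+|p_4|$.

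The condition $Y^++Y^-\in\h_x^\perp$ now says that $\xi\in\LL_I\ot\C$. Equality of the Cartan components says that $\Xi_x(\xi)=0$. So the kernel of $\pi_x$ has dimension $|\bp|+\rk C_x$, and the claim follows from \eqref{eq:dimS}.
\end{proof}

\section{The quantum orbits}\label{sec:orbits}

In this section $G$ is any connected semisimple group and $\kk$ is any commutative $\mathbf A$-algebra. Fix $I\subseteq\Pi$. Write $[\lambda]$ for the class of $\lambda$ in $\Lambda/Q_I$, and order the classes by the image of $Q^+$. Let $\O_\kk(G)_{\le[\lambda]}$ be the sum of the $\O_\kk(G)_{\le\mu}$ with $[\mu]\le[\lambda]$, and let $\gr_I\O_\kk(G)$ be the associated graded algebra. Its component of degree $[\lambda]$ is represented by the functions supported on the cells $\dB[\mu]$ with $\mu\in[\lambda]$.

\begin{definition}
The space $\O_\kk(G\times G)^{\ulu}$ consists of the $H\in\O_\kk(G)\ot\O_\kk(G)$ such that, for all $y,y'\in\dU$ and $n\ge1$:
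\begin{enumerate}
\item $H(yh\ot y')=H(y\ot hy')$ for $h=1_\nu$, and for $h=E_i^{(n)},F_i^{(n)}$ with $i\in I$;
\item $H(yE_j^{(n)}\ot y')=0=H(y\ot F_j^{(n)}y')$ for $j\notin I$.
\end{enumerate}
\end{definition}

For $q\in\C^\times$ not a root of unity, these conditions describe the space of invariants computed in \cite[\S4.3]{Gan}, and the map $\Psi$ below is the one used there.

Put $H_\nu(y\ot y')=H(y1_\nu\ot1_\nu y')$, and call $\nu$ a \emph{middle weight} of $H$ if $H_\nu\ne0$. An invariant is the sum of its components $H_\nu$. The partial sums over cosets of $Q_I$ are again invariant, so the invariants are graded by $\Lambda/Q_I$.

\begin{theorem}\label{thm:orbits}
The formula
\[ \Psi(f)=\sum_{\nu\in[\lambda]}(\Delta f)_\nu,\qquad f\in\O_\kk(G)_{\le[\lambda]}, \]
defines an isomorphism of graded algebras $\gr_I\O_\kk(G)\to\O_\kk(G\times G)^{\ulu}$. It intertwines the bimodule structure on the source with the outer actions on the target.
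\end{theorem}

\begin{proof}
We have $(\Delta f)_\nu(y\ot y')=f(y1_\nu y')$. By \eqref{eq:weights}, all middle weights of $\Delta f$ satisfy $[\nu]\le[\lambda]$, and $\Psi$ kills the lower terms of the filtration. Middle weights add under multiplication, and $\Psi$ extracts the top part of the algebra map $\Delta$. So $\Psi$ is an algebra homomorphism from $\gr_I\O_\kk(G)$ to $\O_\kk(G)\ot\O_\kk(G)$, and it is clearly equivariant.

The element $\Psi(f)$ satisfies (1) because $\sum_{\nu\in[\lambda]}1_\nu$ commutes with each $h$. It satisfies (2) because $E_j^{(n)}1_\nu$ and $1_\nu F_j^{(n)}$ lie in $\dU1_{\nu+n\alpha_j}\dU$, and $[\nu+n\alpha_j]>[\lambda]$ for $\nu\in[\lambda]$.

Let $f\ne0$ be supported on cells indexed by $[\lambda]$, and let $\mu$ be maximal among the cells that occur. Then $(\Delta f)_\mu\ne0$ by Proposition \ref{prop:cells}(1). Hence $\Psi$ is injective.

For surjectivity, let $H\ne0$ be an invariant of degree $[\lambda]$, and let $\mu$ be a maximal middle weight. For $i\in I$, condition (1) and maximality give
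\[ H_\mu(yE_i^{(n)}\ot y')=H_{\mu+n\alpha_i}(y\ot E_i^{(n)}1_\mu y')=0. \]
For $i\notin I$ the left side vanishes by (2). Similarly $H_\mu(y\ot F_i^{(n)}y')=0$ for all $i$. By Proposition \ref{prop:cells}(2), the weight $\mu$ is dominant and $H_\mu$ factors through $V_\mu\ot V'_\mu$. By Proposition \ref{prop:cells}(1), there is a function $f$ supported on $\dB[\mu]$ with $(\Delta f)_\mu=H_\mu$. All middle weights of $\Psi(f)$ are $\le\mu$. Hence replacing $H$ by $H-\Psi(f)$ strictly shrinks the finite set of dominant weights that lie below some middle weight. Induction completes the proof.
\end{proof}

\section{The wonderful compactification at a root of unity}\label{sec:sheaf}

From now on $R=\O_\eps(\V)$, which is a domain by Theorem \ref{thm:DL}. By \eqref{eq:weights}, the formula $fz^\lambda\mapsto\Fr(f)z^{\ell\lambda}$ embeds $Z$ as a central sub-bialgebra of
\[ R^{(\ell)}=\bigoplus_{\lambda\in\Lambda}R_{\ell\lambda}\subset R. \]
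Since minors span one-dimensional components of a domain, up to nonzero scalars we have $m_\lambda^{u,v}m_\mu^{u,v}=m_{\lambda+\mu}^{u,v}$. For the same reason, $(m_\lambda^{u,v})^\ell$ is a nonzero multiple of the image of the classical minor.

\subsection{Finiteness over the center}

\begin{prop}\label{prop:finite}
The algebra $R$ is a finitely generated $Z$-module.
\end{prop}

\begin{proof}
Put $Z'=R\cap(\Fr\,\O(G)\ot\C[\Lambda])$. By \eqref{eq:weights}, its component of degree $\lambda$ is spanned by the elements $\Fr(f)z^\lambda$, where $f$ is a matrix coefficient of a simple $G$-module of highest weight $\nu$ with $\ell\nu\le\lambda$. So $Z'=Z[z^{\alpha_1},\dots,z^{\alpha_r}]$ is a central noetherian subalgebra, finite over $Z$.

Let $\bar\O$ be the quotient of $\O_\eps(G)$ by the ideal generated by the augmentation ideal of $\O(G)$. It is a finite-dimensional Hopf algebra. Since $\O_\eps(G)$ is faithfully flat over $\O(G)$, the $\bar\O$-coinvariants are exactly $\O(G)$ \cite{Tak}. A nonzero integral $\int$ on $\bar\O$ therefore gives an $\O(G)$-linear map
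\[ \textstyle(1\ot\int)\Delta:\O_\eps(G)\to\O(G). \]
This map is nonzero, as its composite with the counit is $\int$. It preserves subcoalgebras, so it induces a nonzero $Z'$-linear map $\tau:R\to Z'$.

The algebra $\O_\eps(G)\ot\C[\Lambda]$ is finite over $\Fr\,\O(G)\ot\C[\Lambda]$, which is finite over $Z'[z^{-\alpha_1},\dots,z^{-\alpha_r}]$. Hence $R\ot_{Z'}\mathrm{Frac}(Z')$ is a finite-dimensional domain, that is, a division algebra. Choose $a_1,\dots,a_n\in R$ spanning it. The map $a\mapsto(\tau(a_1a),\dots,\tau(a_na))$ is injective, since $\tau$ cannot vanish on a nonzero left ideal of a division algebra. Thus $R$ is a submodule of $(Z')^n$.
\end{proof}

\subsection{The sheaf of algebras}

\begin{definition}
Let $\cA$ be the coherent sheaf of algebras on $X$ attached to the graded $Z$-algebra $R^{(\ell)}$. Thus
\[ \cA(X_{u,v})=R[(m_\rho^{u,v})^{-\ell}]_0. \]
For $I\subseteq\Pi$, let $\mathfrak J_I=R^{(\ell)}\cap\sum_{j\notin I}z^{\alpha_j}R$, and let $\cA_I$ be the sheaf attached to $R^{(\ell)}/\mathfrak J_I$. For $x\in\Orb_I$, write $A_x$ and $\bar A_x$ for the fibers of $\cA$ and $\cA_I$ at $x$.
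\end{definition}

A lift of $x$ to $\V^\circ$, with maximal ideal $\mathfrak m\subset Z$, identifies $A_x$ with $R^{(\ell)}/\mathfrak mR^{(\ell)}$. We use this identification freely.

\begin{theorem}\label{thm:sheaf}\leavevmode
\begin{enumerate}
\item The category $\QCoh_\eps(X)$ is equivalent to the category of quasicoherent $\cA$-modules.
\item For $x\in\Orb_I$, we have $\dim\bar A_x=\ell^{2N+|I|}$, and the kernel of $A_x\to\bar A_x$ is nilpotent.
\item The sheaf $\cA$ is a sheaf of domains, locally free of rank $\ell^{\dim G}$ over $\O_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The localizations $R[(m_\rho^{u,v})^{-\ell}]$ glue to a sheaf $\mathcal R$ of graded algebras with $\mathcal R_0=\cA$. On $X_{u,v}$ the minors $m^{u,v}_{\omega_i}$ are invertible, so there is a unit in every degree. Hence graded $\mathcal R$-modules are equivalent to $\cA$-modules. Localization is an exact functor from graded $R$-modules to quasicoherent graded $\mathcal R$-modules. Its right adjoint is the functor of global sections. The counit is an isomorphism, because global sections commute with inverting $(m_\rho^{u,v})^\ell$. By \cite[III.2]{Gab}, the target is the quotient of the source by the kernel of localization.

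It remains to identify this kernel. Recall that a module is torsion if each element is killed by $R_\mu$ for all $\mu$ in some translate of $\Lambda^+$. Such an element is killed by a power of each $m_\rho^{u,v}$, so torsion modules lie in the kernel. Conversely, let $J\subset Z$ be the ideal generated by the classical minors $m_\rho^{u,v}$. Each element of a module in the kernel is killed by some $J^n$. These minors have no common zero on $X$, so $Z_{n'\rho}\subset J^n$ for large $n'$. By \eqref{eq:kannan}, $Z_\lambda\subset J^n$ for all $\lambda\in n'\rho+\Lambda^+$. Since $R$ has finitely many homogeneous generators over $Z$, we get $R_\mu\subset RJ^n$ for all sufficiently dominant $\mu$.

(2) The sheaf $\cA_I$ is a module over the structure sheaf of $\overline{\Orb_I}$. Let $h(n)$ be the dimension of $Z/(z^{\alpha_j})_{j\notin I}$ in degree $n\rho$. For large $n$ it is the Hilbert polynomial of $\overline{\Orb_I}$, which has degree $2N+|I|$. Dimensions of graded components do not depend on $q$, so the Hilbert polynomial of $\cA_I$ is $h(\ell n)$. Therefore $\cA_I$ has generic rank $\ell^{2N+|I|}$ on $\overline{\Orb_I}$.

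For $s\in Z$ and $a\in R$, formula \eqref{eq:coprod} gives
\[ E_i^{(\ell)}\cdot(sa)=(\mathsf e_i\cdot s)\,a+s\,(E_i^{(\ell)}\cdot a). \]
The same holds for $F_i^{(\ell)}$ and for the right action. These operators preserve $\mathfrak J_I$. So each Chevalley generator of $\g\oplus\g$, viewed as a derivation of $Z$, lifts to the module $R^{(\ell)}/\mathfrak J_I$. The Fitting ideals of this module are therefore stable under $\g\oplus\g$, hence under $G\times G$. Thus the fiber dimension of $\cA_I$ is constant on $\Orb_I$.

Choose a chart $X_{u,v}$ containing $x$. Let $t_j$ be the product of $z^{\alpha_j}$ with the Laurent monomial of degree $-\alpha_j$ in the $m^{u,v}_{\omega_i}$. The $t_j$ are normal elements of $\cA(X_{u,v})$ and commute up to scalars. Those with $j\notin I$ generate the kernel of $\cA\to\cA_I$ on this chart, and they satisfy $t_j^\ell=0$ in $A_x$. This proves nilpotence.

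(3) It also follows that $A_x$ is spanned by the products of the monomials $\prod_{j\notin I}t_j^{n_j}$, $0\le n_j<\ell$, with lifts of a basis of $\bar A_x$. So $\dim A_x\le\ell^{r-|I|}\ell^{2N+|I|}=\ell^{\dim G}$. By the case $I=\Pi$ of (2), this is the generic rank of $\cA$. Semicontinuity shows that the fiber dimension is constant, so $\cA$ is locally free. Its sections lie in central localizations of the domain $R$.
\end{proof}

\subsection{Symmetries of the fibers}\label{subsec:symm}
Give an element of $R_{\ell\lambda}$ of biweight $(\mu,\nu)$ the degree $(\mu-\ell\lambda,\nu-\ell\lambda)\in Q_\ell^2$. Then $Z$ has degree zero, so $\cA$, $\cA_I$ and their fibers are $Q_\ell^2$-graded. For the rest of the paper, \emph{graded} refers to this grading. Equivalently, the dual group $\Gamma=\Lambda_\ell^2$ acts by automorphisms, with $\gamma$ acting in degree $\chi$ by $\eps^{\langle\gamma,\chi\rangle}$. This group is the $\ell$-torsion in the maximal torus of $\Gad\times\Gad$. The radical of $A_x$ is graded. The operators $E_i$ and $F_i$ are $Z$-linear on either side, so they also act on $A_x$.

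The fiber $A_1$ at the identity of $\V$ is a bialgebra, and it coacts on both sides of every $A_x$.

\begin{lemma}\label{lem:costable}
A graded ideal of $A_x$ that is stable under all $E_i$ and $F_i$ on both sides is a subcomodule for both coactions of $A_1$.
\end{lemma}

\begin{proof}
The dual algebra $A_1^*$ contains the $E_i$, the $F_i$, and the $\ell^r$ characters
\[ fz^{\ell\lambda}\mapsto\sum_\nu\eps^{(\gamma,\nu-\ell\lambda)}f(1_\nu),\qquad\gamma\in\Lambda_\ell. \]
These characters act on $A_x$ through $\Gamma$. The $E_i$ generate an algebra of dimension $\ell^N$, and so do the $F_i$ \cite{Lus90}. By the triangular decomposition of $\dU$, the products of a basis element of the latter algebra, a character, and a basis element of the former are linearly independent in $A_1^*$. There are $\ell^{2N+r}=\dim A_1^*$ such products, so they span $A_1^*$.
\end{proof}

\section{Simple modules and the Azumaya locus}\label{sec:simples}

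\subsection{Extremal elements}

\begin{lemma}\label{lem:radical}
Under the hypothesis of Lemma \ref{lem:classical}(1), every element of $R_{\ell\lambda}$ of biweight $\succ\ell(u\lambda,v\lambda)$ maps to $\rad A_x$. Under the hypothesis of Lemma \ref{lem:classical}(2), so does every element of biweight $\prec\ell(u'\lambda,v'\lambda)$.
\end{lemma}

\begin{proof}
Let $a\in R_{\ell\lambda}$ have biweight $\omega\succ\ell(u\lambda,v\lambda)$. By Proposition \ref{prop:finite}, the element $a^\ell$ satisfies a monic equation over $Z$, which we may take to be homogeneous. Its $k$th coefficient lies in $Z_{k\ell\lambda}$ and has classical biweight $k\omega$. For $k\ge1$ this coefficient vanishes at $x$, by Lemma \ref{lem:classical}. So $a$ is nilpotent in $A_x$.

By descending induction, assume that the elements of $R_{\ell\lambda}$ of biweight $\succ\omega$ map to the radical. Then \eqref{eq:R} with $g=a$ shows that $a$ commutes up to a scalar with every homogeneous element, modulo the radical. So $a$ generates a nilpotent ideal of $A_x/\rad A_x$, and this ideal is zero. The second assertion is proved in the same way, using \eqref{eq:R} with $f=a$.
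\end{proof}

Fix $i\in\Pi$, and attach an operator to each type of move:
\[ \partial_1a=a\cdot F_i,\qquad\partial_2a=F_i\cdot a,\qquad\partial_3a=a\cdot E_i,\qquad\partial_4a=E_i\cdot a. \]
Let $\partial_j^*$ be obtained from $\partial_j$ by exchanging $E_i$ and $F_i$.

\begin{lemma}\label{lem:element}
Let $m=m_\lambda^{u,v}$, and put $n_1=-n_3=\langle u\lambda,\alpha_i^\vee\rangle$ and $n_4=-n_2=\langle v\lambda,\alpha_i^\vee\rangle$. If $n_j$ is positive and prime to $\ell$, then
\[ a=(\partial_j^*m)\,m^{\ell-1}\in R_{\ell\lambda}\quad\text{satisfies}\quad\partial_ja\in\C^\times m^\ell. \]
\end{lemma}

\begin{proof}
We have $\partial_jm=0$, because one of its two weights is longer than $\lambda$. The commutation relation between $E_i$ and $F_i$ then gives $\partial_j\partial_j^*m=[n_j]_i\,m$, and the quantum integer $[n_j]_i$ is nonzero at $\eps$. Now apply the twisted Leibniz rule.
\end{proof}

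\subsection{Moving a point}\label{subsec:moves}
Let $D$ be a semisimple graded algebra. For $\xi\in\DD_\ell$, put
\[ D(\xi)=\{a\in D_{\chi(\xi)}:\ ab=(\gamma(\xi)\cdot b)\,a\ \text{ for all }b\in D\}. \]
The center of $D$ is the direct sum of the $D(\xi)$ with $\gamma(\xi)=0$. The dimension of $D(0)$ is the number of $\Gamma$-orbits of simple $D$-modules.

To the moves of types $1,2,3,4$ we attach, respectively, the vectors
\[ \eta=(-\alpha_i,0,0,0),\quad(0,\alpha_i,0,0),\quad(0,0,\alpha_i,0),\quad(0,0,0,-\alpha_i). \]
Let $D[Y]$ be the skew polynomial ring in which $Y$ has degree $\chi(\eta)$ and $Yb=(\gamma(\eta)\cdot b)Y$. The element $Y^\ell$ is central of degree zero. For $t\in\C$, put $D_t=D[Y]/(Y^\ell-t)$.

\begin{lemma}\label{lem:reflect}
For $t\ne0$, the algebra $D_t$ is semisimple, and $\dim D_t(\xi)=\dim D(s_i^{(j)}\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
The algebra $D_t$ is a crossed product of $D$ with $\Z/\ell$, so it is semisimple. The space $D_t(\xi)$ is spanned by its elements of the form $aY^k$, with $a\in D$ and $k\in\Z/\ell$. Such an element has the required degree and the required relation with $D$ exactly when $a\in D(\xi-k\eta)$. For $a\neq 0$, it has the required relation with $Y$ exactly when
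\[ \langle\gamma(\xi),\chi(\eta)\rangle+\langle\gamma(\eta),\chi(\xi-k\eta)\rangle=0. \]
By \eqref{eq:form}, this reads $2(\xi|\eta)=k(\eta|\eta)$. As $(\eta|\eta)=\pm2d_i$ is invertible modulo $\ell$, there is exactly one solution $k$. For that value, $\xi-k\eta$ is the reflection $s_i^{(j)}\xi$.
\end{proof}

\begin{prop}\label{prop:move}
Let $D$ be a semisimple graded quotient of $A_x$, and let $x\mapsto x(t)$ be an allowed move. For all but finitely many $t$, the algebra $D_t$ is a graded quotient of $A_{x(t)}$.
\end{prop}

\begin{proof}
Define graded maps $\varphi_j:R^{(\ell)}\to D[Y]$ by
\begin{align*}
\varphi_1(a)&=\sum_n\eps_i^{-\binom n2}(a\cdot F_i^{(n)})Y^n,&
\varphi_2(a)&=\sum_n\eps_i^{\binom n2}(F_i^{(n)}\cdot a)Y^n,\\
\varphi_3(a)&=\sum_n\eps_i^{-\binom n2}Y^n(a\cdot E_i^{(n)}),&
\varphi_4(a)&=\sum_n\eps_i^{\binom n2}Y^n(E_i^{(n)}\cdot a),
\end{align*}
where the coefficients are projected to $D$. These are algebra homomorphisms. For instance, if $b$ has biweight $(\mu,\nu)$, then \eqref{eq:coprod} and the relation defining $D[Y]$ give
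\begin{align*}
(ab)\cdot F_i^{(n)}&=\sum_{k+m=n}\eps_i^{-km}\eps^{-k(\alpha_i,\mu)}(a\cdot F_i^{(k)})(b\cdot F_i^{(m)}),\\
Y^k(b\cdot F_i^{(m)})&=\eps_i^{-2km}\eps^{-k(\alpha_i,\mu)}(b\cdot F_i^{(m)})Y^k.
\end{align*}
Multiplicativity of $\varphi_1$ follows from $\binom{k+m}2=\binom k2+\binom m2+km$. For $\varphi_2$, the factors $\eps_i^{-km}$ and $\eps_i^{-2km}$ are replaced by their inverses, and $\mu$ by $\nu$. For $\varphi_3$ and $\varphi_4$, one moves $Y^m$ to the left past the factor involving $a$, and the same two pairs of factors appear.

On $Z$, only the terms with $\ell\mid n$ survive, and their scalar coefficients equal $1$ because $\ell$ is odd. Hence, modulo $Y^\ell-t$, the restriction of $\varphi_j$ to $Z$ is evaluation at $x(t)$. We obtain a graded homomorphism $A_{x(t)}\to D_t$ for every $t$.

We claim that it is surjective for $t=0$. Let $m$ be the minor $m_\lambda^{u,v}$ if $j\le2$, and $m_\lambda^{u',v'}$ if $j\ge3$. Take $\lambda=w\inv\omega_i+\ell n\rho$, where $w$ is the $j$th entry of the label and $n$ is large. The integer $n_j$ of Lemma \ref{lem:element} is then $\pm1$ modulo $\ell$, and it is positive by the second condition on the move. Let $a=(\partial_j^*m)m^{\ell-1}$. By the first condition and Lemma \ref{lem:radical}, the element $a$ maps to zero in $D$. By Lemmas \ref{lem:classical} and \ref{lem:element}, the element $\partial_ja$ maps to a nonzero scalar $c$. Thus
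\[ \varphi_j(a)\equiv cY\pmod{Y^2}. \]
Modulo $Y$, the map $\varphi_j$ is the projection onto $D$. As $Y$ is nilpotent in $D_0$, the claim follows.

Choose elements of $R^{(\ell)}$ whose images form a basis of $D_0$. The determinant of their images in $D_t$ is a polynomial in $t$ that is nonzero at $t=0$. This proves the proposition.
\end{proof}

\begin{cor}\label{cor:transport}
Let $x\in\Orb_I$ have position $\bp$, and let $D$ be a semisimple graded quotient of $A_x$. Then there are a point $x'\in S_I^\circ$ and a semisimple graded quotient $D'$ of $\bar A_{x'}$ with
\[ \dim D'=\ell^{|\bp|}\dim D,\qquad\dim D'(\bw_0\xi)=\dim D(\bw_0\bp\,\xi)\quad\text{for all }\xi\in\DD_\ell. \]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:reflect} and Proposition \ref{prop:move} along the moves of Lemma \ref{lem:moves}. The product of the reflections used carries $\bw_0\bp$ to $\bw_0$. A semisimple quotient of $A_{x'}$ is a quotient of $\bar A_{x'}$, by Theorem \ref{thm:sheaf}(2).
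\end{proof}

\subsection{The open stratum of an orbit}
We say that a semisimple graded algebra $D$ has \emph{type} $\LL$, for a direct summand $\LL\subset\DD$, if $D(\xi)$ is one-dimensional for $\xi\in\LL_\ell$ and zero otherwise.

\begin{prop}\label{prop:open}
For every $x\in S_I^\circ$, the algebra $\bar A_x$ is semisimple of type $\bw_0\LL_I$.
\end{prop}

\begin{proof}
\emph{Step 1: the statement holds at one point.} Let $D$ be the group algebra of $(Q_I)_\ell$, with the basis element $[\beta]$ in degree $(\beta,\beta)$. Consider the graded map
\[ R^{(\ell)}\to D,\qquad fz^{\ell\lambda}\mapsto\sum_{\nu\in\ell\lambda+Q_I}f(1_\nu)\,[\nu-\ell\lambda]. \]
It is multiplicative because $f(1_\nu)=0$ unless $\nu\le\ell\lambda$. On $Z$ it is evaluation at $e_I$. For $\beta\in Q_I\cap Q^+$ and $\lambda$ sufficiently dominant, it sends $m^{1,1}_{\ell\lambda-\beta}z^\beta$ to a nonzero multiple of $[-\beta]$. So $D$ is a semisimple graded quotient of $A_{e_I}$.

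The space $D(\xi)$ is nonzero exactly when $\chi(\xi)=(\beta,\beta)$ with $\beta\in(Q_I)_\ell$, and the sum of the two components of $\gamma(\xi)$ is orthogonal to $Q_I$ modulo $\ell$. These conditions hold on $(\LL_I)_\ell$ and define a group of order $\ell^{2r}$. So $D$ has type $\LL_I$.

At $e_I$ we have $|\bp|=2N$ and $\bw_0\bp\,\LL_I=\LL_I$. Corollary \ref{cor:transport} gives a point $x_0\in S_I^\circ$ and a semisimple quotient of $\bar A_{x_0}$, of type $\bw_0\LL_I$ and dimension $\ell^{2N+|I|}$. By Theorem \ref{thm:sheaf}(2), this quotient is $\bar A_{x_0}$ itself.

\emph{Step 2: for $x\in S_I^\circ$, the radical of $A_x$ is a subcomodule for both coactions of $A_1$.} Fix $i$. For $j=1,2$, let $a$ be the element of Lemma \ref{lem:element} formed from $m=m_\rho^{1,w_0}$. Its biweight is one simple root above the lowest biweight of $R_{\ell\rho}$. Take $f=a$ and $g=b$ in \eqref{eq:R}, where $b\in R^{(\ell)}$ is homogeneous. Only three terms survive: multiples of $ab$, of $ba$, and of $(\partial_ja)(\partial_j^*b)$, the last with nonzero coefficient. The central element $\partial_ja$ is a nonzero scalar in $A_x$, by Lemma \ref{lem:classical}. Hence
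\[ \partial_j^*b\in\C\,ab+\C\,ba\quad\text{in }A_x. \]
For $j=3,4$ we reach the same conclusion with $m=m_\rho^{w_0,1}$, taking $f=b$ and $g=a$. So every graded ideal of $A_x$ is stable under all $E_i$ and $F_i$ on both sides, and Lemma \ref{lem:costable} applies.

\emph{Step 3: $\bar A_x$ is semisimple for $x\in S_I^\circ$.} Since $Z$ is a sub-bialgebra of $R^{(\ell)}$, the tensor product of modules lying over two points of $\V$ lies over their product. Inverting all $z^{\ell\alpha_i}$ turns $R^{(\ell)}$ into a Hopf subalgebra of $\O_\eps(G)\ot\C[\Lambda]$ with bijective antipode. So a finite-dimensional module over a unit $g\in\V$ has left and right duals, and they lie over $g\inv$.

Lift $x$ and $x_0$ to $\V^\circ$, and write $x_0=gxh$ with units $g,h$. Choose nonzero finite-dimensional modules $M_g$ and $M_h$ over $g$ and $h$. Because the $z^{\alpha_j}$ are grouplike,
\[ \mathsf F(M)=M_g\ot M\ot M_h \]
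is an exact functor from $\bar A_x$-modules to $\bar A_{x_0}$-modules. Tensoring with the appropriate duals gives a left adjoint $\mathsf F'$. This adjoint preserves projectives, and the counit $\mathsf F'\mathsf F(M)\to M$ is surjective.

Let $M$ be simple. As $\bar A_{x_0}$ is semisimple, $\mathsf F'\mathsf F(M)$ is a projective $\bar A_x$-module. It has the form $M'\ot M\ot M''$, where $M'$ and $M''$ are $A_1$-modules. By Step 2 it is killed by the radical, so it is semisimple. Its quotient $M$ is therefore a direct summand, and hence projective. Thus $\bar A_x$ is semisimple.

\emph{Step 4: the type is constant.} On $S_I^\circ$, the sheaf $\cA_I$ is locally free with semisimple fibers, hence separable. Locally, choose a separability idempotent $\sum_sc_s\ot c_s'$. For $\gamma\in\Gamma$, the map $a\mapsto\sum_s(\gamma\cdot c_s)\,a\,c_s'$ is a projector onto the graded subsheaf of those $a$ with $ab=(\gamma\cdot b)a$ for all $b$. The same is true in each fiber. So $\dim\bar A_x(\xi)$ is locally constant in $x$. As $S_I^\circ$ is connected, Step 1 finishes the proof.
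\end{proof}

\subsection{The simple modules}

\begin{theorem}\label{thm:simples}
Let $x\in\Orb_I$ have label $\bw$ and stratum $S$. Then $A_x/\rad A_x$ has dimension $\ell^{\dim S}$ and type $\bw\LL_I$. The group $\Gamma$ permutes the simple $A_x$-modules transitively. Their number $n(x)$ and dimension $d(x)$ are given by
\[ n(x)=|C_x/\ell C_x|,\qquad d(x)^2=\frac{\ell^{\dim S}}{n(x)}=\frac{\ell^{\,\rk\pi_x}}{|C_x^{\rm tor}/\ell C_x^{\rm tor}|}. \]
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:transport} to $D=A_x/\rad A_x$. By Proposition \ref{prop:open}, the algebra $\bar A_{x'}$ is semisimple and $\bar A_{x'}(0)$ is one-dimensional. So $\bar A_{x'}$ has no proper nonzero graded ideal, and $D'=\bar A_{x'}$. It follows that $D$ has type $\bw\LL_I$, and by \eqref{eq:dimS} that
\[ \dim D=\ell^{2N+|I|-|\bp|}=\ell^{\dim S}. \]
Since $\dim D(0)=1$, the simple modules form one $\Gamma$-orbit. Their number is the dimension of the center of $D$, which is the number of $\xi\in(\LL_I)_\ell$ with $\gamma(\bw\xi)=0$. This is $|C_x/\ell C_x|$. Finally, $\dim D=n(x)d(x)^2$, and the last equality follows from Proposition \ref{prop:poisson}.
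\end{proof}

\begin{example}\label{ex:extreme}
Let $I=\Pi$ and $x\in B\dot w_1B\cap B^-\dot w_2B^-$. Using the label $(w_1,1,w_2,1)$ and inverting $2$, we find
\[ C_x\ot\Z[\tfrac12]\simeq\big(\Lambda/(w_1-w_2)Q\big)\ot\Z[\tfrac12]. \]
This gives the counterpart, for the adjoint group and without the goodness hypothesis, of the formula of \cite{DP97}. At the other extreme $I=\emptyset$, we have
\[ C_x=\Lambda/(u+u')\Lambda\ \oplus\ \Lambda/(v+v')\Lambda. \]
\end{example}

\subsection{The Azumaya locus}
We use the following consequence of the Artin--Procesi theorem \cite[Chapter III.1]{BG}. Let $A$ be a finitely generated prime $\C$-algebra that is finite over its center. Its PI degree is the maximal dimension of a simple module. The Azumaya locus is open and dense in the spectrum of the center, and its closed points are the central characters of the simple modules of that dimension.

By Theorem \ref{thm:simples}, all simple modules over $x\in X$ have the same dimension. So the points of the spectrum of the center of $\cA$ lying over $x$ are either all Azumaya or all not. In the first case we say that $\cA$ is Azumaya at $x$. We regard the list $\Sigma_x$ from the introduction as a list of $|\bp|+r-|I|$ linear functionals on $Q_\ell$.

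\begin{theorem}\label{thm:azumaya}
The PI degree of $\cA$ is $\ell^N$. The sheaf $\cA$ is Azumaya at $x$ if and only if $\Sigma_x$ is linearly independent over $\Z/\ell$.
\end{theorem}

\begin{proof}
For $\theta\in Q_\ell$, put $\hat\theta=(\theta,\theta,w_0\theta,w_0\theta)\in\DD_\ell$. We first show that $\theta\mapsto\hat\theta$ is a bijection
\begin{equation}\label{eq:center}
Q_\ell\ \longrightarrow\ \{\xi\in(\LL_\Pi)_\ell:\ \gamma(\bw_0\xi)=0\}.
\end{equation}
The target consists of the pairs $(\lambda,\beta)\in\Lambda_\ell\times Q_\ell$ with $\beta=\lambda+w_0\lambda$ in $\Lambda_\ell$. In these coordinates, $\hat\theta=(\theta,\theta+w_0\theta)$. The operator $1-w_0$ maps $\Lambda$ into $Q$, and it kills $1+w_0$. So for such a pair $(1-w_0)\beta=0$ in $Q_\ell$, and $\theta=\frac12(\beta+(1-w_0)\lambda)$ defines the inverse map.

Hence $n(x)=\ell^r$ and $d(x)=\ell^N$ on the dense open set $S_\Pi^\circ$, and the PI degree is $\ell^N$. By Theorem \ref{thm:simples} and \eqref{eq:dimS}, a point $x\in\Orb_I$ in position $\bp$ is Azumaya if and only if the group
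\[ K=\{\xi\in(\LL_I)_\ell:\ \gamma(\bw_0\bp\,\xi)=0\} \]
has order $\ell^{|I|-|\bp|}$.

Let $K^0\subset Q_\ell$ be the common kernel of $\Sigma_x$. Then $|K^0|\ge\ell^{|I|-|\bp|}$, with equality if and only if $\Sigma_x$ is linearly independent. For $\theta\in K^0$, the coroots in the list show that every letter of $\bp$ fixes $\hat\theta$. The remaining members show that $\theta+w_0\theta\in(Q_I)_\ell$. So $\hat\theta\in K$, and $|K|\ge|K^0|$. Thus $\Sigma_x$ is independent whenever $x$ is Azumaya.

Conversely, suppose that $\Sigma_x$ is independent, and let $\xi=(\lambda,\mu,\beta-\lambda,\beta-\mu)\in K$. Apply the letters of $\bp$ to $\xi$ one at a time. This gives
\[ \bp\,\xi=\xi-\sum_sk_s\tilde\alpha_s. \]
Here $\tilde\alpha_s$ is the simple root of the $s$th letter, placed in its slot, and $k_s\in\Z/\ell$ is the value of its coroot on the vector reached just before that letter. For any $\theta\in Q_\ell$, the map $\gamma$ kills both $\bw_0\bp\,\xi$ and $\bw_0\hat\theta$. So $(\bp\,\xi|\hat\theta)=0$ by \eqref{eq:form}. Directly from the definition of the form, $(\xi|\hat\theta)=(\lambda-\mu,\theta+w_0\theta)$. Therefore
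\[ (\lambda-\mu,\ \theta+w_0\theta)=\sum_sk_s(\tilde\alpha_s|\hat\theta)\qquad\text{for all }\theta\in Q_\ell. \]
Write $\lambda-\mu=\sum_{j\notin I}c_j\omega_j$. The identity above is a linear relation among the members of $\Sigma_x$, with coefficients $d_jc_j$ and $\pm d_ik_s$. By independence, $\lambda=\mu$ and all $k_s$ vanish. So $\xi\in(\LL_\Pi)_\ell$, and each letter of $\bp$ fixes $\xi$. By \eqref{eq:center}, $\xi=\hat\theta$ for some $\theta$. The vanishing of the $k_s$ and the condition $\beta\in(Q_I)_\ell$ say that $\theta\in K^0$. Hence $|K|=|K^0|=\ell^{|I|-|\bp|}$.
\end{proof}

\begin{cor}
Define $j^*$ by $\alpha_{j^*}=-w_0\alpha_j$. The Azumaya locus meets $\Orb_I$ if and only if $I\cup I^*=\Pi$. It is contained in $\Gad$ if and only if $w_0=-1$. It contains no stratum of codimension greater than $r$.
\end{cor}

\begin{proof}
For $x\in\Orb_I$, the list $\Sigma_x$ contains the coweights $\omega_j^\vee-\omega_{j^*}^\vee$ with $j\notin I$. On $S_I^\circ$ it contains nothing else. These coweights are independent exactly when $j^*\in I$ for every $j\notin I$. This proves the first two claims. The third holds because the length of $\Sigma_x$ is the codimension of the stratum in $X$.
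\end{proof}

\section{The cases of $\SL_2$ and $\SL_3$}\label{sec:examples}

\subsection{The group $\SL_2$}
Here $X=\mathbb P^3$ and $w_0=-1$. The open orbit has four strata. Three of them have lists of length at most one, consisting of $\pm\alpha^\vee=\pm2\omega^\vee$, and their simple modules have dimension $\ell$. The fourth is the diagonal torus, where there are $\ell$ one-dimensional modules. So the Azumaya locus is the complement of the diagonal torus in $\mathrm{PGL}_2$. On the boundary $\mathbb P^1\times\mathbb P^1$, Example \ref{ex:extreme} gives $\ell^{\dim S}$ simple modules, all of dimension one.

\subsection{The group $\SL_3$}
In the basis of fundamental coweights, the simple coroots are $(2,-1)$ and $(-1,2)$, and the two boundary divisors contribute $\pm(1,-1)$. Each of these vectors is primitive, so $\cA$ is Azumaya on every stratum of codimension one, including the two in the boundary. Either coroot forms a lattice basis together with $(1,-1)$. So $\cA$ is also Azumaya on all strata of codimension two in the two intermediate orbits. It is nowhere Azumaya on the closed orbit.

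The two coroots have determinant $3$. Consider the six-dimensional double Bruhat cell in position $(s_1s_2,1,1,1)$. The Coxeter element $c=s_1s_2$ satisfies $(c-1)\Lambda=Q$ and $(c-1)^2=-3c$. By Example \ref{ex:extreme}, the group $C_x$ is $\Lambda/3\Lambda$ after inverting $2$, and so $\rk\pi_x=6$. If $3\nmid\ell$, there is one simple module, of dimension $\ell^3$, and the cell is Azumaya. If $\ell=3$, there are nine simple modules, each of dimension $9$, and the cell is not Azumaya. Thus the Azumaya locus depends on $\ell$, although every prime is good in type $A$.

\end{document}
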